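\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mh}{\widehat{\mathcal{M}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
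\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ob}{ob}

\title[K3 surfaces and the completed Grothendieck ring]{On D-equivalence for K3 Surfaces and the Completed Grothendieck Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Meinsma proved that very general $L$-equivalent K3 surfaces are $D$-equivalent. We turn this implication into an equivalence by passing to the completed Grothendieck ring of varieties. If $X$ is a K3 surface of Picard rank at least $5$ with $\End(T(X)_\Q)\simeq\Q$, then a K3 surface $Y$ is $D$-equivalent to $X$ if and only if $X$ and $Y$ have the same class in that ring. The ``only if'' part holds for every elliptic K3 surface of Picard rank at least $3$. The ``if'' part holds in every Picard rank and for more general endomorphism rings, but not for all of them: arbitrarily many pairwise non-$D$-equivalent K3 surfaces can have the same class.
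\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\LL$ be the class of the affine line in the Grothendieck ring of complex varieties, and put $\M_\CC\coloneqq K_0(\Var_\CC)[\LL^{-1}]$. Varieties with the same class in $\M_\CC$ are called $L$-equivalent \cite{KS18}. Smooth projective varieties with equivalent bounded derived categories are called $D$-equivalent. Kuznetsov and Shinder conjectured that $D$-equivalent simply connected varieties are $L$-equivalent. Meinsma found hyperk\"ahler counterexamples of dimension at least four, and proposed the opposite implication.

\begin{conjecture}\cite[Conjecture 1.5]{Mei25}\label{conj}
$L$-equivalent projective hyperk\"ahler manifolds are $D$-equivalent.
\end{conjecture}

Write $T(X)$ for the transcendental lattice of a K3 surface $X$, and $\rho$ for its Picard rank. The main theorem of \cite{Mei24}, which builds on work of Efimov \cite{Efi18}, establishes Conjecture \ref{conj} for K3 surfaces with $\rho\neq18$ and $\End(T(X)_\Q)\simeq\Q$.

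We replace $L$-equivalence by the weaker condition of equality in Kontsevich's ring $\Mh_\CC$, the completion of $\M_\CC$ along the filtration by dimension. Meinsma's theorem remains true in this form, and it acquires a converse. All K3 surfaces in this paper are complex and projective, and elliptic fibrations need not have a section.

\begin{theorem}[See Theorems \ref{thm: D implies equal} and \ref{thm: equal implies D}]\label{thm: main}
Let $X$ and $Y$ be K3 surfaces.
\begin{enumerate}
\item[i)] Suppose that $X$ has Picard rank $\rho\geq5$ or, more generally, that $X$ is elliptic with $\rho\geq3$. If $X$ and $Y$ are $D$-equivalent, then $[X]=[Y]$ in $\Mh_\CC$.
\item[ii)] Suppose that $\End(T(X)_\Q)\simeq\Q$ or, more generally, that $\End(T(X))$ is admissible in the sense of Definition \ref{def: admissible}. If $[X]=[Y]$ in $\Mh_\CC$, then $X$ and $Y$ are $D$-equivalent.
\end{enumerate}
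In particular, if $\rho\geq5$ and $\End(T(X)_\Q)\simeq\Q$, then
\[
\mathcal D^b(X)\simeq\mathcal D^b(Y)\iff[X]=[Y]\in\Mh_\CC .
\]
\end{theorem}

Part i), which makes no assumption on endomorphisms, is the main new statement. Part ii) contains \cite[Theorem 1.2]{Mei24} and includes $\rho=18$. Its proof refines the arguments of Efimov and Meinsma. Our second result shows that the assumption on endomorphisms in ii) cannot be removed.

\begin{theorem}[See Theorem \ref{thm: sharp}]\label{thm: sharp intro}
For every $r$ there are $r$ pairwise non-$D$-equivalent K3 surfaces with the same class in $\Mh_\CC$. For $r=2$ one can take the K3 surfaces with transcendental lattices
\[
\begin{pmatrix}2&0\\0&98\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}4&2\\2&50\end{pmatrix}.
\]
\end{theorem}

It follows that the analogue of Conjecture \ref{conj} for $\Mh_\CC$ fails in every even dimension (Corollary \ref{cor: hilb}). We do not settle Conjecture \ref{conj} itself, and we do not claim that the surfaces in Theorem \ref{thm: main} i) or Theorem \ref{thm: sharp intro} are $L$-equivalent.

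Ito, Miura, Okawa and Ueda asked whether $D$-equivalent varieties have the same class in $\Mh_\CC$, and showed that this fails for abelian varieties \cite{IMOU20}. For K3 surfaces, positive answers in special families come from the $L$-equivalences of \cite{HL18,IMOU20,KS18,SZ20}. The closest to our work is that of Shinder and Zhang \cite{SZ20}, who treat Jacobians of elliptic fibrations of multisection index $5$. Their result gives a converse to Meinsma's theorem for such surfaces of Picard rank $2$ \cite[Corollary 5.1]{Mei24}. Theorem \ref{thm: main} i) covers all Fourier--Mukai partners, including those that no chain of Jacobians can reach (Remark \ref{rem: not Jacobians}).

\subsection{Proof strategy}
As in \cite{SZ20}, we first work with the generic fibre of an elliptic fibration. Our main technical result is part ii) of the following proposition.

\begin{proposition}[See Proposition \ref{prop: torsors}]\label{prop: intro}
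Let $J$ be an elliptic curve over $k=\CC(t)$, and let $C_\alpha$ be the torsor with class $\alpha\in H^1(k,J)$. The following hold in $\Mh_k$.
\begin{enumerate}
\item[i)] $[C_{a\alpha}]=[C_\alpha]$ if $a$ is prime to the order of $\alpha$.
\item[ii)] $[C_{\alpha+\beta}]+[J]=[C_\alpha]+[C_\beta]$ if $\alpha$ and $\beta$ have coprime orders.
\end{enumerate}
\end{proposition}

To prove it, we compute the class of the stack of semistable $\mathrm{SL}_2$-bundles on $C_\alpha$ in two ways. The motivic mass formula of Behrend and Dhillon \cite{BD07} expresses it through the symmetric powers of $C_\alpha$, and in $\Mh_k$ this expression can be solved for $[C_\alpha]$. Atiyah's classification \cite{Ati57} expresses it through idempotents $\eps_b$ attached to Brauer classes $b$. These satisfy $(1-\eps_b)(1-\eps_c)=0$ when $b$ and $c$ have coprime orders.

We then view the class of a K3 surface as a function on the even unimodular lattices in $H^2(X,\Q)$. By Proposition \ref{prop: intro} i), this function is invariant under $SO(\NS(X)\otimes\Q_p)$ for every prime $p$. Part ii) allows us to treat one prime at a time, which extends the invariance to the full orthogonal groups. The orbit of $H^2(X,\Z)$ under these groups accounts for all Fourier--Mukai partners of $X$.

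\subsection{Structure of the paper}
Section \ref{sec: rings} recalls the completed Grothendieck ring and studies the idempotents $\eps_b$. Section \ref{sec: curves} proves Proposition \ref{prop: intro}. The two parts of Theorem \ref{thm: main} are proved in Sections \ref{sec: lattices} and \ref{sec: hodge}. Section \ref{sec: applications} contains the proof of Theorem \ref{thm: sharp intro} and describes what our methods leave open.

\section{Grothendieck rings and Brauer classes}\label{sec: rings}

In this section, $K$ is any field containing $\CC$. Varieties are quasi-projective and may be reducible.

\subsection{The completed Grothendieck ring}
For a $K$-variety $B$, put $\M_B\coloneqq K_0(\Var_B)[\LL^{-1}]$. Let $F_d\subset\M_B$ be the subgroup generated by the classes $\LL^{-r}[Z]$ for which all fibres of $Z\to B$ have dimension at most $d+r$. We put $\Mh_B\coloneqq\varprojlim_{d\to-\infty}\M_B/F_d$, and also write $F_d$ for the induced filtration. The elements of $1+F_{-1}$ are units of $\Mh_B$. Forgetting the map to $B$ defines a continuous map $\int_B\colon\Mh_B\to\Mh_K$.

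\begin{lemma}\label{lem: pointwise}
An element $z\in\Mh_B$ is zero if its image in $\Mh_{\kappa(x)}$ is zero for every point $x\in B$.
\end{lemma}
\begin{proof}
Fix $d$, and represent $z$ modulo $F_d$ by an element of $\M_B$. At a generic point of $B$ this element lies in $F_d$. That statement involves finitely many varieties and scissor relations, so it spreads out to an open neighbourhood. Noetherian induction gives $z\in F_d$.
\end{proof}

By a \emph{stack} we mean an algebraic stack of finite type with affine stabilisers. A stack over $B$ has a stratification by quotients $Z/\mathrm{GL}_r$, and the sum of the classes $[Z]/[\mathrm{GL}_r]$ is a well-defined element of $\Mh_B$, see \cite{BD07,Eke09}. This class is compatible with stratifications, base change and $\int_B$. It is unchanged by morphisms that induce equivalences on geometric points. A $K$-stack of dimension $d$ has its class in $F_d$. Passing to a vector bundle stack of rank $r\in\Z$ multiplies the class by $\LL^r$.

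The zeta function $\zeta_Z(t)=\sum_{m\geq0}[\Sym^mZ]t^m$ satisfies $\zeta_{Z\times\A^1}(t)=\zeta_Z(\LL t)$ \cite[Lemma 4.4]{Got01}. It therefore defines a group homomorphism
\[
\M_K\longrightarrow1+t\M_K[[t]],\qquad z\longmapsto\zeta_z(t)=\sum_{m\geq0}\Sym^m(z)t^m .
\]
Checking on generators gives $\Sym^m(F_d)\subset F_{md}$. Hence, for $m\geq1$,
\begin{equation}\label{eq: estimate}
\Sym^m(z+\delta)-\Sym^m(z)\in F_{(m-1)d'+d}\qquad(z\in F_{d'},\ \delta\in F_d,\ d\leq d').
\end{equation}
In particular, $\zeta$ extends continuously to $\Mh_K$.

\subsection{\'Etale schemes and tori}
Zero-dimensional schemes with isomorphic permutation representations were studied in connection with $L$-equivalence in \cite{LSZ23}. We need the following fact about them.

\begin{lemma}\label{lem: tori}
Let $S$ and $S'$ be finite \'etale $K$-schemes. If the Galois modules $\Z[S(\overline K)]$ and $\Z[S'(\overline K)]$ are isomorphic, then $[S]=[S']$ in $\Mh_K$.
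\end{lemma}
\begin{proof}
Let $n$ be the degree of $S$, and write $R_{S/K}$ for Weil restriction. We use a formula of R\"okaeus \cite{Rok11}:
\begin{equation}\label{eq: torus}
[R_{S/K}\Gm]\cdot\zeta_S(\LL^{-1})=\LL^n .
\end{equation}
To see it, consider the space $\A^{rn}$ of polynomials of degree less than $r$ with coefficients in $\cO(S)$. The locus where one of the $n$ geometric components is the zero polynomial has codimension $r$. On its complement, the orders of vanishing at $0$ define a point of $\Sym^mS$ for some $m$. The fibre over such a point is the product of $R_{S/K}\Gm$, which records the lowest coefficients, and $\A^{rn-n-m}$. Dividing by $\LL^{rn-n}$ and letting $r\to\infty$ gives \eqref{eq: torus}.

The tori attached to $S$ and $S'$ have isomorphic character lattices, so they are isomorphic. Thus $\delta\coloneqq[S]-[S']\in F_0$ satisfies $\zeta_\delta(\LL^{-1})=1$, that is,
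\[
\delta=-\sum_{m\geq2}\LL^{1-m}\Sym^m(\delta).
\]
If $\delta\in F_d$ with $d\leq0$, the right-hand side lies in $F_{d-1}$. Therefore $\delta=0$.
\end{proof}

\subsection{Idempotents attached to Brauer classes}
Let $K'$ be a finite \'etale $K$-algebra and let $b\in\Br(K')$. A field $F\supset K$ \emph{splits} $b$ if $b$ vanishes in $\Br(K'\otimes_KF)$. Represent $b$ by a Severi--Brauer scheme of constant relative dimension $r$. Let $P_b$ be its Weil restriction to $K$, and put $P_0\coloneqq R_{K'/K}\PP^r$. Then $F$ splits $b$ if and only if $P_b(F)\neq\emptyset$, and in that case $P_b$ and $P_0$ are isomorphic over $F$. As $P_0$ has a dense open subset isomorphic to an affine space, $[P_0]$ is a unit. We define
\[
\eps_b\coloneqq[P_b]/[P_0]\in\Mh_K .
\]
This element becomes $1$ over every field that splits $b$. The next lemma is in the spirit of Koll\'ar's and Hogadi's work on products of Severi--Brauer varieties \cite{Kol05,Hog09}.

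\begin{lemma}\label{lem: idempotents}
\begin{enumerate}
\item[i)] If $y\in\Mh_K$ vanishes over every field that splits $b$, then $y\eps_b=0$.
\item[ii)] Let $\mathcal X$ be a $K$-stack such that every field $F$ with $\mathcal X(F)\neq\emptyset$ splits $b$. Then $[\mathcal X]\eps_b=[\mathcal X]$.
\item[iii)] The element $\eps_b$ is idempotent, and depends only on the splitting fields of $b$.
\item[iv)] If $b,c\in\Br(K')$ have coprime orders, then $\eps_{b+c}=\eps_b\eps_c$.
\end{enumerate}
\end{lemma}
\begin{proof}
In i), Lemma \ref{lem: pointwise} gives $y[P_b]=\int_{P_b}y=0$. In ii) we may assume $\mathcal X=Z/\mathrm{GL}_r$, and the same lemma gives $[Z](1-\eps_b)=\int_Z(1-\eps_b)=0$.

By i), we have $(1-\eps_{b'})\eps_b=0$ whenever every splitting field of $b$ splits $b'$. This proves iii). In iv) it gives $\eps_{b+c}=\eps_{b+c}\eps_b\eps_c$. Moreover, $(1-\eps_{b+c})\eps_c$ vanishes over every field that splits $b$, so $\eps_b\eps_c=\eps_{b+c}\eps_b\eps_c$ by i).
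\end{proof}

The following relation has a counterpart for noncommutative motives, see \cite{Tab16}.

\begin{proposition}\label{prop: coprime}
Let $b$ and $c$ be Brauer classes of coprime orders on two finite \'etale $K$-algebras. Then $(1-\eps_b)(1-\eps_c)=0$ in $\Mh_K$.
\end{proposition}
\begin{proof}
Put $x\coloneqq(1-\eps_b)(1-\eps_c)$. This is an idempotent.

\emph{Step 1: choice of a Galois extension.} For $g\in\Gal(\overline K/K)$, the fixed field of $g$ has a procyclic absolute Galois group, which is torsion-free because $\sqrt{-1}\in K$. This field and its finite extensions therefore have trivial Brauer group. Hence $b$ and $c$ are split by a finite extension $K_g/K$ fixed by $g$. Finitely many of the open subgroups $\Gal(\overline K/K_g)$ cover $\Gal(\overline K/K)$. Let $\widetilde K/K$ be a finite Galois extension containing the corresponding fields $K_g$, and let $\Gamma$ be its Galois group. Then the fixed field of every cyclic subgroup of $\Gamma$ splits both $b$ and $c$.

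Let $\mathcal H$ be the set of subgroups $H\subset\Gamma$ that are \emph{cyclic modulo $p$} for some prime $p$, meaning that $H$ has a normal $p$-subgroup with cyclic quotient. Such a group has a cyclic subgroup of $p$-power index. One of $b$ and $c$ has order prime to $p$, and by restriction and corestriction it is split by $\widetilde K^H$. By Lemma \ref{lem: idempotents} ii),
\begin{equation}\label{eq: killed}
[\Spec\widetilde K^H]\cdot x=0\qquad\text{for all }H\in\mathcal H.
\end{equation}

\emph{Step 2: $x$ is torsion.} The matrix of fixed point counts $|(\Gamma/H)^{H'}|$, indexed by the conjugacy classes in $\mathcal H$, is triangular with non-zero diagonal. So there are integers $r>0$ and $n_H$ with
\[
r=\sum_{H\in\mathcal H}n_H\,|(\Gamma/H)^{H'}|\qquad\text{for all }H'\in\mathcal H.
\]
Conlon's theorem says that two finite $\Gamma$-sets have isomorphic permutation modules over $\Z_p$ if every subgroup that is cyclic modulo $p$ has the same number of fixed points on both \cite[\S81]{CR87}. Furthermore, two $\Z\Gamma$-lattices that are isomorphic over every $\Z_p$ have isomorphic positive multiples \cite{Jac68}. We move the terms with $n_H<0$ to the left, multiply $r$ and all $n_H$ by a suitable positive integer, and apply Lemma \ref{lem: tori}. This gives $r=\sum n_H[\Spec\widetilde K^H]$ in $\Mh_K$. Now \eqref{eq: killed} shows that $rx=0$.

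\emph{Step 3: $x$ is zero.} We imitate Segal's proof that torsion in a $\lambda$-ring is nilpotent. From $rx=0$ we get $\zeta_x(t)^r=1$. If $x\neq0$, there is a ring homomorphism from $\Mh_K$ to a field that sends $x$ to $1$. It sends $\zeta_x(t)$ to a series $1+t+\cdots$. A non-constant power series over a field is never a root of unity, so $x=0$.
\end{proof}

\subsection{Ideals attached to Brauer classes}

\begin{definition}
Let $n\geq1$. Two varieties $Z_1,Z_2$ over a $K$-variety $B$ are \emph{$n$-twins} if the following holds for every point $x\in B$. There is an $n$-torsion Brauer class $b$ on a finite \'etale $\kappa(x)$-algebra such that the reduced fibres of $Z_1$ and $Z_2$ at $x$ become isomorphic over every field that splits $b$.

We write $I_n\subset\Mh_K$ for the closure of the $\Z[\LL^{\pm1}]$-span of the differences $[Z_1]-[Z_2]$ of $n$-twins, where the base $B$ is arbitrary.
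\end{definition}

\begin{lemma}\label{lem: ideals}
The subgroup $I_n$ is an ideal, and $\Sym^m(I_n)\subset I_n$ for all $m\geq1$. If $n$ and $n'$ are coprime, then $I_nI_{n'}=0$.
\end{lemma}
\begin{proof}
Twins remain twins after multiplication by a $K$-variety, so $I_n$ is an ideal.

The elements $z$ with $\zeta_z(t)\equiv1\pmod{I_n}$ form a closed $\Z[\LL^{\pm1}]$-submodule. For the second claim it is therefore enough to show that, if $Z_1,Z_2$ are $n$-twins over $B$, then $\Sym^mZ_1,\Sym^mZ_2$ are $n$-twins over $\Sym^mB$. A point $s\in\Sym^mB$ is a zero-cycle on $B_{\kappa(s)}$. Let $S$ be its reduced support. The Brauer classes attached to the points of $S$ together form an $n$-torsion class $b$ on a finite \'etale $\kappa(s)$-algebra. If $F$ splits $b$, then the reduced preimages of $S_F$ in $Z_{1,F}$ and $Z_{2,F}$ are isomorphic over $S_F$. These preimages determine the reduced fibres of $\Sym^mZ_1$ and $\Sym^mZ_2$ over $s_F$, which are therefore isomorphic.

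Finally, consider $n$-twins over $B$ and $n'$-twins over $B'$. The product of their differences is the integral of a class on $B\times B'$. At each point, this class has the form $yy'$, where $y\eps_b=y'\eps_c=0$ for an $n$-torsion class $b$ and an $n'$-torsion class $c$, by Lemma \ref{lem: idempotents} i). Proposition \ref{prop: coprime} gives $yy'=yy'(1-\eps_b)(1-\eps_c)=0$, and we conclude by Lemma \ref{lem: pointwise}.
\end{proof}

\section{Genus one curves and vector bundles}\label{sec: curves}

Let $k=\CC(t)$ and let $J$ be an elliptic curve over $k$. For $\alpha\in H^1(k,J)$ we identify $\operatorname{Pic}^0(C_\alpha)$ with $J$. The obstruction to a Poincar\'e bundle on $C_\alpha\times J$ is a class $\ob(\alpha)\in\Br(J)$. A point of $J(F)$ is represented by a line bundle on $C_{\alpha,F}$ if and only if $\ob(\alpha)$ vanishes at that point. The map $\ob$ is a group homomorphism: up to sign it is the usual isomorphism $H^1(k,J)\simeq\Br(J)$, see \cite{Lic69} and \cite[Chapter 4]{Cal00}.

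For $m\geq1$, put
\[
\lambda_m\coloneqq\LL^{-2m}\Big(1-\frac1{\LL^m-1}\Big)\in\LL^{-2m}(1+F_{-1}).
\]
We define a self-map of $F_1\subset\Mh_k$ by the convergent series
\[
\Phi(z)\coloneqq z+\sum_{m\geq2}\frac{\lambda_m}{\lambda_1}\Sym^m(z).
\]

\begin{lemma}\label{lem: Phi}
Let $I$ be the zero ideal or one of the ideals $I_n$. If $z,z'\in F_1$ satisfy $\Phi(z)\equiv\Phi(z')\pmod I$, then $z\equiv z'\pmod I$.
\end{lemma}
\begin{proof}
Suppose that $z'\equiv z+\delta\pmod I$ with $\delta\in F_d$ and $d\leq1$. This holds for $d=1$. By Lemma \ref{lem: ideals}, we have $\Phi(z+\delta)\equiv\Phi(z')\equiv\Phi(z)\pmod I$. On the other hand, $\lambda_m/\lambda_1\in F_{2-2m}$, so \eqref{eq: estimate} gives $\Phi(z+\delta)-\Phi(z)\equiv\delta\pmod{F_{d-1}}$. Thus $\delta\in I+F_{d-1}$. By induction, $z'-z\in I+F_d$ for all $d$, and $I$ is closed.
\end{proof}

Fix $\alpha$ and write $C=C_\alpha$. An $\mathrm{SL}_2$-bundle on $C$ is a vector bundle $\cE$ of rank $2$ with a trivialisation of its determinant. Let $\cB_0$ be the stack of semistable $\mathrm{SL}_2$-bundles, which has dimension $0$. The next lemma is a consequence of the mass formula of \cite{BD07}. We include a proof, since it is important that $C$ need not have a rational point.

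\begin{lemma}\label{lem: mass}
We have $[\cB_0]=1+\lambda_1\Phi([C])$.
\end{lemma}
\begin{proof}
An $\mathrm{SL}_2$-bundle with a line subbundle $M$ is the same as an extension
\[
0\to M\to\cE\to M^{-1}\to0.
\]
When $M$ varies in a family, these extensions form a vector bundle stack of rank $-\chi(M^2)=-2\deg M$.

For $j\geq1$, let $\cB_j$ be the stack of $\mathrm{SL}_2$-bundles whose destabilising line subbundle has degree $j$. It is a vector bundle stack of rank $-2j$ over the stack of line bundles of degree $j$. Over the latter stack, $\Sym^jC$ is the complement of the zero section in a vector bundle of rank $j$. Hence $\cB_j$ has dimension $-2j$, and
\begin{equation}\label{eq: unstable}
[\cB_j]=\LL^{-2j}\,[\Sym^jC]/(\LL^j-1).
\end{equation}

Choose a line bundle $A$ on $C$ of degree $r>0$. We stratify the pairs $(\cE,s)$, where $s\colon A^{-1}\to\cE$ is non-zero, in two ways. First, if the zero divisor $D$ of $s$ has degree $m$, then $A^{-1}(D)$ is a subbundle of degree $m-r$. These pairs form a stratum of class $\LL^{2r-2m}[\Sym^mC]$. Second, consider the pairs with $\cE\in\cB_j$. For $0\leq j<r$ we have $h^0(\cE\otimes A)=2r$, so their class is $(\LL^{2r}-1)[\cB_j]$. For $j\geq r$ we have $h^0(\cE\otimes A)\leq r+j+1$, so they form a stack of dimension at most $r+1-j$.

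In both stratifications the dimensions tend to $-\infty$, and each stratum of one meets finitely many strata of the other. The two sums therefore agree, so that
\[
\LL^{2r}\zeta_C(\LL^{-2})\equiv(\LL^{2r}-1)\sum_{0\leq j<r}[\cB_j]\pmod{F_1}.
\]
Dividing by $\LL^{2r}$ and letting $r\to\infty$ gives $\zeta_C(\LL^{-2})=\sum_{j\geq0}[\cB_j]$. It remains to subtract \eqref{eq: unstable}.
\end{proof}

Let $J^\circ\coloneqq J\setminus J[2]$ and $B\coloneqq J^\circ/\{\pm1\}$. Let $G\to B$ be the norm-one torus of the \'etale double cover $J^\circ\to B$, and let $\gamma\in\Mh_B$ be the class of its classifying stack. Represent $\ob(\alpha)$ by a Severi--Brauer scheme over $J^\circ$ of relative dimension $r$. Let $P_\alpha$ and $P_0$ be the Weil restrictions to $B$ of this scheme and of $\PP^r_{J^\circ}$, and put $\eps_\alpha\coloneqq[P_\alpha]/[P_0]\in\Mh_B$. At a point $x\in B$, this class is the idempotent attached to the restriction of $\ob(\alpha)$ to the fibre $J^\circ_x$.

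\begin{lemma}\label{lem: semistable}
We have
\[
\Phi([C_\alpha])-\Phi([J])=\lambda_1^{-1}\int_B\gamma\cdot(\eps_\alpha-1).
\]
If $n\alpha=0$, this element lies in $I_n$.
\end{lemma}
\begin{proof}
We use Atiyah's classification \cite{Ati57}. Over an algebraically closed field, a semistable $\mathrm{SL}_2$-bundle is either $M\oplus M^{-1}$ with $\deg M=0$, or $M\otimes\mathcal F$ with $M^2\simeq\cO$. Here $\mathcal F$ is the non-split extension of $\cO$ by itself. Sending a bundle to $\{M,M^{-1}\}$ defines a morphism $\cB_0\to J/\{\pm1\}$.

By Tsen's theorem, every closed point of $J[2]$ is represented by a line bundle $M$ over its residue field. The $\mathrm{SL}_2$-bundles $M\oplus M$ and $M\otimes\mathcal F$ are then defined over that field, and their automorphism groups are $\mathrm{SL}_2$ and $\mu_2\times\mathbb G_a$. So the part of $\cB_0$ over $J[2]$ has a class that does not depend on $\alpha$.

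Let $\cG$ be the fibre of $\cB_0$ over a point $x\in B$. Write $J^\circ_x=\Spec K'$, and let $b\in\Br(K')$ be the restriction of $\ob(\alpha)$. Any two geometric points of $\cG$ are isomorphic. An object of $\cG(F)$ has endomorphism algebra $K'\otimes F$, so it is the push-forward of a line bundle on $C_{K'\otimes F}$ that represents the tautological point of $J(K'\otimes F)$. Conversely, such a push-forward has trivial determinant and gives an object of $\cG(F)$. Thus $\cG(F)\neq\emptyset$ if and only if $F$ splits $b$, and in that case $\cG_F$ is the classifying stack of $G_{x,F}$. Parts ii) and i) of Lemma \ref{lem: idempotents} give
\[
[\cG]=[\cG]\eps_b=\gamma_x\eps_b .
\]
By Lemma \ref{lem: pointwise}, the part of $\cB_0$ over $B$ has class $\int_B\gamma\eps_\alpha$. The formula now follows by applying Lemma \ref{lem: mass} to $C_\alpha$ and to $J$.

For the last claim, approximate $\gamma/[P_0]$ by $\Z[\LL^{\pm1}]$-linear combinations of classes of $B$-varieties $Z$. For each of them, $Z\times_BP_\alpha$ and $Z\times_BP_0$ are $n$-twins.
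\end{proof}

\begin{proposition}\label{prop: torsors}
Let $\alpha,\beta\in H^1(k,J)$ have orders $n$ and $n'$. The following hold in $\Mh_k$.
\begin{enumerate}
\item[i)] If $\gcd(a,n)=1$, then $[C_{a\alpha}]=[C_\alpha]$.
\item[ii)] If $\gcd(n,n')=1$, then $[C_{\alpha+\beta}]+[J]=[C_\alpha]+[C_\beta]$.
\end{enumerate}
\end{proposition}
\begin{proof}
i) We have $\eps_{a\alpha}=\eps_\alpha$ by Lemmas \ref{lem: idempotents} iii) and \ref{lem: pointwise}. Hence $\Phi([C_{a\alpha}])=\Phi([C_\alpha])$ by Lemma \ref{lem: semistable}, and $\Phi$ is injective by Lemma \ref{lem: Phi}.

ii) Applying Lemma \ref{lem: idempotents} iv) and Proposition \ref{prop: coprime} at each point of $B$ gives $\eps_{\alpha+\beta}=\eps_\alpha\eps_\beta=\eps_\alpha+\eps_\beta-1$. Therefore
\begin{equation}\label{eq: Phi additive}
\Phi([C_{\alpha+\beta}])=\Phi([C_\alpha])+\Phi([C_\beta])-\Phi([J]).
\end{equation}
Put $y\coloneqq[C_\alpha]-[J]$ and $z\coloneqq[C_\beta]-[J]$. Lemmas \ref{lem: semistable} and \ref{lem: Phi} show that $y\in I_n$ and $z\in I_{n'}$. By Lemma \ref{lem: ideals} we have $(\zeta_y-1)(\zeta_z-1)=0$, and so
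\[
\zeta_{[J]+y+z}=\zeta_J\cdot(\zeta_y+\zeta_z-1)=\zeta_{C_\alpha}+\zeta_{C_\beta}-\zeta_J .
\]
It follows that $\Phi([J]+y+z)$ is also equal to the right-hand side of \eqref{eq: Phi additive}. As $\Phi$ is injective, $[C_{\alpha+\beta}]=[J]+y+z$.
\end{proof}

\section{Lattices and elliptic K3 surfaces}\label{sec: lattices}

\subsection{Tate--Shafarevich twists}
We refer to \cite{Huy16} for the standard facts on K3 surfaces used below. Let $S\to\PP^1$ be an elliptic K3 surface with a section. Let $J$ be its generic fibre, $f$ its fibre class, and $\sigma$ a generator of $H^{2,0}(S)$. The Tate--Shafarevich group of $S$ is a subgroup of $H^1(k,J)$, and it is isomorphic to $\Br(S)\simeq T(S)_\Q/T(S)^*$. An element $\alpha$ of this group defines an elliptic K3 surface $S_\alpha\to\PP^1$ with generic fibre $C_\alpha$, whose closed fibres are isomorphic to those of $S$ \cite[\S11.5]{Huy16}.

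\begin{corollary}\label{cor: twists}
In $\Mh_\CC$, we have $[S_{a\alpha}]=[S_\alpha]$ if $a$ is prime to the order of $\alpha$. If $\alpha$ and $\beta$ have coprime orders, then $[S_{\alpha+\beta}]+[S]=[S_\alpha]+[S_\beta]$.
\end{corollary}
\begin{proof}
Both identities are trivial at the closed points of $\PP^1$, and hold at the generic point by Proposition \ref{prop: torsors}. Apply Lemma \ref{lem: pointwise} and integrate over $\PP^1$.
\end{proof}

The periods of the twists are well known.

\begin{lemma}\label{lem: periods}
Let $\alpha\in\Br(S)$ be the class of $w\in T(S)_\Q$. Then $H^2(S_\alpha,\Z)$ is Hodge isometric to the lattice $H^2(S,\Z)$ with period $\sigma+(w\cdot\sigma)f$.
\end{lemma}
\begin{proof}
The surface $S_\alpha$ is a moduli space of $\alpha$-twisted sheaves on $S$ with Mukai vector $v=(0,f,s)$, for some integer $s$ \cite[\S5.1]{HM23}. Hence $H^2(S_\alpha,\Z)\simeq v^\perp/\Z v$, computed in the Mukai lattice of $S$ with period $(0,\sigma,w\cdot\sigma)$ \cite{Yos06}. After multiplying by the exponential of a multiple of the section, we may assume that $s=0$. Let $U_0$ be the hyperbolic plane spanned by $f$ and the section. Then $v^\perp/\Z v=U_0^\perp\oplus(H^0\oplus H^4)$. Now identify $H^0\oplus H^4$ with $U_0$ in such a way that $(0,0,1)$ corresponds to $f$.
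\end{proof}

\subsection{Unimodular lattices in a rational Hodge structure}\label{ssec: lattices}
Let $X$ be an elliptic K3 surface with $\rho\geq3$. Recall that a K3 surface is elliptic if and only if its N\'eron--Severi lattice is isotropic, which is automatic for $\rho\geq5$. Put
\[
N\coloneqq\NS(X)_\Q,\qquad V\coloneqq H^2(X,\Q)=T(X)_\Q\oplus N .
\]
For spaces and lattices, a subscript $p$ denotes $p$-adic completion. We let $O(N)$ and $O(N_p)$ act trivially on the transcendental part.

Let $\cL$ be the set of even unimodular lattices of full rank in $V$. By the Torelli theorem and the surjectivity of the period map, each $\Lambda\in\cL$ is the second cohomology of a K3 surface, unique up to isomorphism. We denote the class of this surface by $\mu(\Lambda)\in\Mh_\CC$. The function $\mu$ is invariant under the Hodge isometries of $V$, in particular under $O(N)$.

For $g\in O(V_p)$, let $g^{(p)}\Lambda\in\cL$ be the lattice whose completion at $p$ is $g\Lambda_p$, and whose other completions are those of $\Lambda$. These actions commute for different primes.

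Fix $e,f\in N$ with $e^2=f^2=0$ and $e\cdot f=1$. Put $U\coloneqq\Z e\oplus\Z f$ and $W\coloneqq U^\perp\subset V$. For a non-zero scalar $a$ and a vector $w\in W$, define isometries of $V$ as follows, where $x\in W$:
\[
\begin{array}{llll}
\tau\colon& f\mapsto e,& e\mapsto f,& x\mapsto x,\\
h_a\colon& f\mapsto af,& e\mapsto a^{-1}e,& x\mapsto x,\\
t_w\colon& f\mapsto f,& e\mapsto e+w-\frac12w^2f,& x\mapsto x-(w\cdot x)f.
\end{array}
\]
The same formulas make sense over $\Q_p$. We have $t_wt_{w'}=t_{w+w'}$ and $h_at_wh_a^{-1}=t_{aw}$, and $h_a$ has spinor norm $a$. The $t_w$ are the \emph{Eichler transformations} along the isotropic line spanned by $f$. We will use Eichler's theorem: on an isotropic quadratic space of dimension at least $3$ over $\Q_p$, the Eichler transformations along all isotropic lines generate the kernel of the spinor norm in the special orthogonal group \cite[\S6.4]{HO89}.

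For an even unimodular lattice $L\subset W$ of full rank and $w\in W/L$, put
\[
\Lambda(L,w)\coloneqq t_w(U\oplus L)\in\cL .
\]
This is well defined, since $t_w$ preserves $U\oplus L$ for $w\in L$. Write $w=\sum_pw_p$ for the primary decomposition in $W/L=\bigoplus_pW_p/L_p$. The completion of $\Lambda(L,w)$ at $p$ is $t_{w_p}(U_p\oplus L_p)$.

\begin{lemma}\label{lem: normal form}
\begin{enumerate}
\item[i)] Every lattice in $\cL$ is of the form $h_r\Lambda(L,w)$ with $r\in\Q^\times$.
\item[ii)] If $a\in\Z$ is prime to the order of $w$, then $\mu(\Lambda(L,aw))=\mu(\Lambda(L,w))$.
\item[iii)] We have $\mu(\Lambda(L,w))-\mu(\Lambda(L,0))=\sum_p\big(\mu(\Lambda(L,w_p))-\mu(\Lambda(L,0))\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) Let $\Lambda\in\cL$. After applying some $h_r$, we may assume that $f$ is a primitive vector of $\Lambda$. As $\Lambda$ is even and unimodular, it contains an isotropic vector $e'$ with $e'\cdot f=1$. We have $e'=t_w(e)$, where $w$ is the component of $e'$ in $W$. Then $t_{-w}\Lambda$ contains $U$, so it is of the form $U\oplus L$.

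ii) and iii) Let $S$ be the K3 surface attached to $U\oplus L$. After composing the isometry $H^2(S,\Z)\simeq U\oplus L$ with a sign and with reflections in $(-2)$-classes, we may assume that $f$ is the fibre class of an elliptic fibration. This fibration has a section because $e\cdot f=1$. Orthogonal projection to $T(S)_\Q$ defines a homomorphism $W/L\to\Br(S)$, $w\mapsto\alpha(w)$. The isometry $t_{-w}\colon\Lambda(L,w)\to U\oplus L$ sends $\sigma$ to $\sigma+(w\cdot\sigma)f$. Hence $\mu(\Lambda(L,w))=[S_{\alpha(w)}]$ by Lemma \ref{lem: periods}, and both claims follow from Corollary \ref{cor: twists}.
\end{proof}

Let $G_p$ be the group of all $g\in O(N_p)$ such that $\mu(g^{(p)}\Lambda)=\mu(\Lambda)$ for every $\Lambda\in\cL$.

\begin{lemma}\label{lem: SO}
We have $SO(N_p)\subset G_p$ for every prime $p$.
\end{lemma}
\begin{proof}
Let $a\in\Z_p^\times$. The operator $h_a^{(p)}$ commutes with every $h_r$. It sends $\Lambda(L,w)$ to $\Lambda(L,w')$, where $w'=aw_p+\sum_{q\neq p}w_q$. By the Chinese remainder theorem, $w'$ is a multiple of $w$ by an integer prime to the order of $w$. Thus $h_a\in G_p$ by Lemma \ref{lem: normal form} i) and ii).

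Now take $a=p$. For any $\Lambda$, the lattice $h_p\Lambda$ is obtained from $h_p^{(p)}\Lambda$ by applying $h_p^{(q)}$ for finitely many primes $q\neq p$. These operators preserve $\mu$ because $p\in\Z_q^\times$, and so does $h_p\in O(N)$. Hence $h_a\in G_p$ for all $a\in\Q_p^\times$.

The subgroup $G_p$ is closed, since lattices have open stabilisers. It is normalised by $O(N)$, which is dense in $O(N_p)$ because reflections generate. So $G_p$ is normal in $O(N_p)$. It therefore contains $h_at_wh_a^{-1}t_w^{-1}=t_{(a-1)w}$ for all $w\in W_p\cap N_p$, and by Witt's theorem it contains every Eichler transformation of $N_p$. The $h_a$ realise all spinor norms, so Eichler's theorem finishes the proof.
\end{proof}

\begin{proposition}\label{prop: O}
We have $G_p=O(N_p)$ for every prime $p$.
\end{proposition}
\begin{proof}
Since $\rho\geq3$, the negative-definite space $W\cap N$ is non-zero. Let $s\in O(N)$ be the reflection in one of its non-zero vectors. By Lemma \ref{lem: SO}, it suffices to show that $s\in G_p$. As $s$ commutes with every $h_r$, we only have to prove that
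\begin{equation}\label{eq: reflection}
\mu(s^{(p)}\Lambda)=\mu(\Lambda)\qquad\text{for }\Lambda=\Lambda(L,w).
\end{equation}
We have $s^{(p)}\Lambda(L,w)=\Lambda(L',w')$. Here $L'$ is obtained from $L$ by applying $s$ at $p$, and $w\mapsto w'$ is the isomorphism $W/L\simeq W/L'$ that is given by $s$ on the $p$-primary part and by the identity on the others. Applying Lemma \ref{lem: normal form} iii) to both sides of \eqref{eq: reflection}, we may assume that the order of $w$ is a power of a single prime $q$.

Suppose that $p\neq q$. Then $\Lambda_p=U_p\oplus L_p$ is preserved by $\tau$. Thus $s^{(p)}\Lambda=(s\tau)^{(p)}\Lambda$, and \eqref{eq: reflection} follows from Lemma \ref{lem: SO}.

Suppose that $p=q$. The lattice $s\Lambda$ is obtained from $s^{(p)}\Lambda$ by applying $s^{(\ell)}$ for finitely many primes $\ell\neq p$. Each of these steps is covered by the previous case. Hence $\mu(s^{(p)}\Lambda)=\mu(s\Lambda)=\mu(\Lambda)$.
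\end{proof}

\begin{theorem}\label{thm: D implies equal}
Let $X$ be an elliptic K3 surface with $\rho\geq3$, and let $Y$ be a K3 surface that is $D$-equivalent to $X$. Then $[X]=[Y]$ in $\Mh_\CC$.
\end{theorem}
\begin{proof}
The Derived Torelli Theorem \cite{Muk87,Orl97} says that $D$-equivalence of K3 surfaces is equivalent to the existence of a Hodge isometry $T(Y)\simeq T(X)$. By Witt's theorem, such an isometry extends to a Hodge isometry $H^2(Y,\Q)\simeq V$. Let $\Lambda'\in\cL$ be the image of $H^2(Y,\Z)$, and put $\Lambda\coloneqq H^2(X,\Z)$.

For each $p$, the even unimodular lattices $\Lambda_p$ and $\Lambda'_p$ are isometric, and both contain $T(X)_p$ as a primitive sublattice. Every isometry between primitive sublattices of an even unimodular $\Z_p$-lattice extends to the whole lattice, by Witt's theorem over local rings \cite[\S4]{Kne02}. So there is an isometry $\Lambda_p\simeq\Lambda_p'$ that is the identity on $T(X)_p$. In other words, $\Lambda'_p=g_p\Lambda_p$ for some $g_p\in O(N_p)$, and we can take $g_p=1$ for almost all $p$. Proposition \ref{prop: O} gives $\mu(\Lambda')=\mu(\Lambda)$.
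\end{proof}

\begin{remark}\label{rem: not Jacobians}
Proposition \ref{prop: torsors} i) alone would not give this proof. Suppose that $\End(T(X))\simeq\Z$ and that the form on $\NS(X)$ is divisible by two odd primes $p\neq q$. An element of $O(N_p)$ that preserves $\Lambda_p$ acts trivially on the discriminant group of $\NS(X)_p$. It is then congruent to the identity modulo $p$, so it has determinant $1$. The same holds at $q$. Hence $\det(g_p)\det(g_q)$ is an invariant of the partner $Y$, and both signs occur. Passing to a coprime Jacobian of an elliptic fibration replaces a lattice $\Lambda(L,w)$ by $\Lambda(L,aw)$, which does not change this sign. In Picard rank $2$, partners that are not Jacobians were found in \cite{MS24}.
\end{remark}

\section{Hodge realisation and discriminant ideals}\label{sec: hodge}

Let $X$ be any K3 surface. The algebra $E\coloneqq\End(T(X)_\Q)$ is a totally real field or a CM field. Taking adjoints for the intersection form is its complex conjugation $a\mapsto\overline a$ \cite[\S3.3]{Huy16}.

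\begin{definition}\label{def: admissible}
The ring $\End(T(X))$ is \emph{admissible} if it is the ring of integers of $E$, and every totally positive unit $u=\overline u$ is of the form $\eta\overline\eta$ for a unit $\eta$.
\end{definition}

Examples are $\Z$, the ring of integers of any imaginary quadratic field, and the ring of integers of a real quadratic field that has a unit of norm $-1$.

Let $K_0^\oplus(\mathrm{HS}_{\Z,2})$ be the Grothendieck group of torsion-free polarisable integral Hodge structures of weight $2$, with relations given by direct sums. We use the Hodge realisation as in \cite{Eke09,Efi18}. By Bittner's theorem \cite{Bit04}, $K_0(\Var_\CC)$ is presented by smooth projective varieties and blow-up relations. Hence there is a group homomorphism
\[
\M_\CC\longrightarrow K_0^\oplus(\mathrm{HS}_{\Z,2}),\qquad\LL^{-r}[Z]\longmapsto[H^{2r+2}(Z,\Z)(r)/\text{torsion}],
\]
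where $Z$ is smooth and projective. It vanishes on $F_0$, so it factors through $\Mh_\CC$.

\begin{theorem}\label{thm: equal implies D}
Let $X$ and $Y$ be K3 surfaces with $[X]=[Y]$ in $\Mh_\CC$. If $\End(T(X))$ is admissible, then $X$ and $Y$ are $D$-equivalent.
\end{theorem}
\begin{proof}
Write $T\coloneqq T(X)$ and $R\coloneqq\End(T)$. For a Hodge structure $H$ as above, let $H_T\subset H$ be the saturation of the sum of the images of all morphisms $T\to H$. The $R$-modules
\[
\Hom(T,H),\qquad\Hom(H_T,T),\qquad\Hom(H,T)
\]
are projective, and their common rank is the multiplicity of $T_\Q$ in $H_\Q$. Composition defines non-degenerate $R$-valued pairings of the first module with the second and with the third. Let $\mathfrak d(H)$ and $\mathfrak d'(H)$ be the images of the induced pairings of top exterior powers. These are non-zero ideals of $R$, and they are multiplicative in direct sums. So they depend only on the class of $H$ in $K_0^\oplus(\mathrm{HS}_{\Z,2})$, as do the rank and the Steinitz class of $\Hom(T,H)$. All four invariants therefore agree for $H^2(X,\Z)$ and $H^2(Y,\Z)$.

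For $H=H^2(X,\Z)$ we have $\Hom(T,H)=R$ and $\mathfrak d(H)=R$. It follows that $T(Y)_\Q\simeq T_\Q$, that $\Hom(T,T(Y))$ has a single generator $\phi$, and that $\psi\circ\phi=\mathrm{id}_T$ for some $\psi\colon T(Y)\to T$. Thus $\phi$ is an isomorphism of Hodge structures. We use it to identify $T(Y)$ with $T$. As in \cite[Proposition 1.3]{Mei24}, the form of $T(Y)$ then becomes $(x,y)\mapsto ux\cdot y$ for some $u\in E^\times$ with $u=\overline u$.

The dual lattice of $T(Y)$ is $u^{-1}T^*$. By unimodularity, it is identified with $H^2(Y,\Z)/\NS(Y)$. Therefore
\[
\mathfrak d'(H^2(Y,\Z))=\Hom(u^{-1}T^*,T)=u\cdot\Hom(T^*,T)=u\cdot\mathfrak d'(H^2(X,\Z)),
\]
so $u$ is a unit. This step refines the equality of discriminants in \cite[Lemma 1.4]{Mei24}.

Both forms are positive definite on the real part of $T^{2,0}\oplus T^{0,2}$ and negative definite on the real part of $T^{1,1}$. As $u$ preserves these two subspaces, all its eigenvalues are positive. Thus $u$ is totally positive, and $u=\eta\overline\eta$ for a unit $\eta$. Multiplication by $\eta$ is a Hodge isometry $T(Y)\simeq T(X)$, and the Derived Torelli Theorem applies.
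\end{proof}

The positivity of $u$ excludes $u=-1$ in every Picard rank. This is why the assumption $\rho\neq18$ of \cite{Mei24} is not needed.

\section{Applications and challenges}\label{sec: applications}

We return to the setting of Section \ref{ssec: lattices}. We first show that different primes contribute independently to the class of an elliptic K3 surface.

\begin{proposition}\label{prop: local}
Suppose that $\Lambda,\Lambda'\in\cL$ have the same completion at every prime other than $p$. Then $\mu(\Lambda')-\mu(\Lambda)$ depends only on the pair $(\Lambda_p,\Lambda_p')$.
\end{proposition}
\begin{proof}
We first claim that $O(V_p)$ is generated by $O(N_p)$ and the $t_w$ with $w\in W_p$. Let $x\in V_p$ be a non-zero isotropic vector. If $x\cdot f\neq0$, then $x$ is a multiple of some $t_w\tau(f)$. If $x\cdot e\neq0$, then applying $\tau$ reduces to this case. Otherwise $x\in W_p$, and $t_w(x)\cdot e\neq0$ for a suitable $w$. So the subgroup in question is transitive on isotropic lines, and it contains all Eichler transformations. It also contains $\tau$ and all $h_a$, so the claim follows from Eichler's theorem.

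For every prime $q$, the group $O(V_q)$ is transitive on the completions at $q$ of the lattices in $\cL$. It therefore suffices to show that
\begin{equation}\label{eq: second difference}
\mu(g^{(p)}g'^{(q)}\Lambda)-\mu(g^{(p)}\Lambda)-\mu(g'^{(q)}\Lambda)+\mu(\Lambda)=0\qquad\text{for all }\Lambda\in\cL,
\end{equation}
whenever $p\neq q$, $g\in O(V_p)$ and $g'\in O(V_q)$. For fixed $g'$, the elements $g$ satisfying \eqref{eq: second difference} form a group, and similarly with the roles exchanged. So we may assume that $g$ and $g'$ are among the generators above.

If $g\in O(N_p)$ or $g'\in O(N_q)$, then \eqref{eq: second difference} follows from Proposition \ref{prop: O}. Otherwise both are Eichler transformations along $f$. They act on $\Lambda=h_r\Lambda(L,w)$ by adding to $w$ a $p$-primary and a $q$-primary element, respectively. Then \eqref{eq: second difference} follows from Lemma \ref{lem: normal form} iii).
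\end{proof}

Give $\Z[i]$ the form $x\cdot y=2\operatorname{Re}(x\overline y)$, and the Hodge structure of K3 type whose $(2,0)$-part is an eigenspace of $i$. Its algebra of rational Hodge endomorphisms is $\Q(i)$. Every sublattice of finite index is the transcendental lattice of a K3 surface of Picard rank $20$ \cite{SI77}.

\begin{theorem}\label{thm: sharp}
Let $p\equiv3\pmod4$ be a prime. For an element $a\in\Z[i]/p$ of norm $1$, let $X_a$ be a K3 surface with transcendental lattice $T_a\coloneqq\Z a+p\Z[i]$. Then all the $X_a$ have the same class in $\Mh_\CC$, and they fall into exactly $(p+1)/4$ classes of $D$-equivalence.
\end{theorem}
\begin{proof}
Let $X$ be the K3 surface with $T(X)=\Z[i]$, and let $V=H^2(X,\Q)$. By Witt's theorem, $H^2(X_1,\Z)$ is Hodge isometric to a lattice $\Lambda\in\cL$ with $\Lambda\cap\Q(i)=T_1$. Let $\Lambda'\in\cL$ be the lattice that agrees with $H^2(X,\Z)$ at $p$ and with $\Lambda$ at all other primes.

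By Hilbert's Theorem 90, $a$ is the reduction of $z/\overline z$ for some $z\in\Z[i]$ prime to $p$. Let $g$ be the Hodge isometry of $V$ that acts as $z/\overline z$ on $\Q(i)$ and trivially on $N$. The transcendental lattice of $g^{(p)}\Lambda$ is $T_a$, so $\mu(g^{(p)}\Lambda)=[X_a]$ by Theorem \ref{thm: D implies equal}.

To pass from $g^{(p)}\Lambda$ to $g\Lambda$, we change the completions at finitely many primes other than $p$. The same changes lead from $g^{(p)}\Lambda'$ to $g\Lambda'$. By Proposition \ref{prop: local},
\[
\mu(g\Lambda)-\mu(g^{(p)}\Lambda)=\mu(g\Lambda')-\mu(g^{(p)}\Lambda').
\]
Since $T(X)$ has discriminant $4$, we have $\Lambda'_p=\Z_p[i]\oplus\NS(X)_p$, and so $g^{(p)}\Lambda'=\Lambda'$. As $\mu$ is invariant under $g$, the right-hand side is zero and the left-hand side is $[X_1]-[X_a]$.

A Hodge isometry $T_a\simeq T_{a'}$ is multiplication by an element of $\Q(i)$. Both lattices generate $\Z[i]$ as a $\Z[i]$-module, so this element is a power of $i$. We have $iT_a=T_{ia}$, and $T_a=T_{a'}$ if and only if $a'=\pm a$. Hence $X_a$ and $X_{a'}$ are $D$-equivalent if and only if $a'/a$ is a power of $i$. There are $p+1$ elements of norm $1$, which gives the count.
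\end{proof}

For $p=7$, take $a=1$ and $a=2+2i$. The two lattices have bases $(1,7i)$ and $(1+i,4-3i)$, with the Gram matrices displayed in Theorem \ref{thm: sharp intro}. In general $\End(T_a)=\Z+p\Z[i]$ is not a maximal order, in agreement with Theorem \ref{thm: equal implies D}.

\begin{corollary}\label{cor: hilb}
For every $n\geq1$, there are arbitrarily many pairwise non-$D$-equivalent projective hyperk\"ahler manifolds of dimension $2n$ with the same class in $\Mh_\CC$.
\end{corollary}
\begin{proof}
Take the Hilbert schemes $X_a^{[n]}$. For a smooth surface $S$, G\"ottsche's formula \cite{Got01} reads
\[
\sum_{n\geq0}[S^{[n]}]t^n=\prod_{m\geq1}\zeta_S(\LL^{m-1}t^m).
\]
So the classes $[X_a^{[n]}]\in\Mh_\CC$ are all equal. A derived equivalence between $X_a^{[n]}$ and $X_{a'}^{[n]}$ gives a Hodge isometry $T_a\simeq T_{a'}$ \cite[Corollary 9.3]{Bec22}.
\end{proof}

Our methods leave two questions open. The first is whether Theorem \ref{thm: D implies equal} holds for all K3 surfaces with $\rho\leq4$. The proof needs an elliptic fibration, and Proposition \ref{prop: O} also needs a non-zero divisor class orthogonal to $U$. The second is whether two of the surfaces $X_a$ can be $L$-equivalent without being $D$-equivalent. Conjecture \ref{conj} predicts that they cannot. By Theorem \ref{thm: sharp}, a proof of this would need an invariant that does not factor through $\Mh_\CC$, so the Hodge realisation of \cite{Efi18,Mei24} does not suffice.

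\end{document}
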